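\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Balls into bins via local search:\\ arbitrary degrees and arbitrarily many balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In local search allocation, each of $m$ balls is born at a random vertex of an $n$-vertex graph and moves downhill to a local minimum of the load. Bringmann, Sauerwald, Stauffer and Sun found the order of the maximum load for $m=n$, and of the cover time, on vertex-transitive graphs of bounded degree. We determine both for every graph whose degrees are within a constant factor of each other, with no bound on the degrees and no symmetry. Our result for the maximum load covers all $m\geq n$, and it gives the leading constant whenever the maximum load is $\omega(m/n)$. On vertex-transitive expanders of bounded degree we show that the maximum load is $m/n+\Theta(\log\log n)$ for every $m\geq n$, whereas on the cycle the excess over $m/n$ can be polynomial in $n$. We also show that adding edges can raise the maximum load from $\Oh(1)$ to $\Omega(\log n/\log\log n)$. These results answer the four open questions of Bringmann et al.
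\newline\newline
\emph{Keywords and phrases.} balls-into-bins, local search, heavily loaded case, cover time, Nash inequality.
\end{abstract}

\section{Introduction}

If $n$ balls are thrown independently and uniformly into $n$ bins, the fullest bin receives $\Theta\big(\frac{\log n}{\log\log n}\big)$ of them. If instead each ball takes the less loaded of two random bins, this number drops to $\Theta(\log\log n)$, as shown by Azar et al.~\cite{ABKU99}. Berenbrink et al.~\cite{BCSV06} proved that the advantage lasts: after any number $m\geq n$ of balls, the maximum load of the $2$-choice process is $m/n+\Theta(\log\log n)$.

When the bins are the vertices of a network $G=(V,E)$, one would like a ball to inspect only nearby bins. One possibility is to let it choose between the endpoints of a random edge. For that process the gap between the maximum and the average load is $\Oh(\log n)$ on regular expanders, by Peres et al.~\cite{PTW15}. Okechukwu~\cite{O26} recently proved that on the cycle its loads eventually differ by $\Omega(\sqrt n)$ in expectation.

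Another possibility is the \emph{local search allocation} of Bogdan et al.~\cite{BSSS13}, which is the subject of this paper. Balls are born one at a time at independent, uniformly random vertices. As long as its current vertex has a neighbor of smaller load, a ball moves to a least loaded neighbor, with ties broken independently and uniformly. It is allocated to the vertex where it stops. For $m=n$, Bogdan et al.\ showed that the maximum load is $\Theta(\log\log n)$ on bounded-degree expanders and $\Oh(1)$ on almost regular graphs of degree $\Omega(\log n)$.

Bringmann et al.~\cite{BSSS16} related the process to the growth of neighborhoods. Let $B_u^r$ be the set of vertices within distance $r$ of $u$, and let
\[
R_1=\min\{r\colon r|B_u^r|\log r\geq\log n\text{ for all }u\},\qquad
R_2=\min\{r\colon r|B_u^r|\geq\log n\text{ for all }u\}.
\]
For graphs of \emph{bounded degree} they proved that the maximum load is $\Oh(R_1)$ when $m=n$ and $\Oh(m/n+R_2)$ when $m\geq n$. They also proved that the \emph{cover time}, the number of balls needed to leave no bin empty, is $\Oh(R_2n)$. The first and last of these bounds are tight if $G$ is also vertex transitive. The proofs compare the process with the $1$-choice process and lose factors that depend on the degree. Four questions are posed in~\cite[Section~6]{BSSS16}, and to our knowledge they have remained open. The first three concern vertex-transitive graphs of any degree.
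\begin{enumerate}
\item[Q1.] Is the maximum load for $m=n$ always $\Theta(R_1)$, and the cover time $\Theta(R_2n)$?
\item[Q2.] Is the maximum load $m/n+\Theta(R_2)$ when $m=\omega(R_2n)$?
\item[Q3.] Is the blanket time, when all loads are first within a factor $1\pm\epsilon$ of the average, $\Theta(R_2n)$?
\item[Q4.] Does adding edges to a graph always make the maximum load stochastically smaller?
\end{enumerate}

\subsection{Results}

We answer Q1 and Q3 positively and Q4 negatively. The answer to Q2 is positive for bounded-degree expanders and negative in general. Throughout, $n$ is sufficiently large.

We state the positive results here for vertex-transitive graphs. Theorems~\ref{thm:max} and~\ref{thm:cover} are later proved in a form that is tight for every \emph{$\beta$-almost regular} graph, meaning that the maximum degree $\Delta$ and the minimum degree $\delta$ satisfy $\Delta+1\leq\beta(\delta+1)$ for a constant $\beta$. This class contains all regular graphs and all graphs of bounded degree.

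\subsubsection*{Maximum load}

Let $\vol_u(r)=\sum_{j=0}^{r-1}|B_u^j|$ and $R_0=\min\{r\geq3\colon \vol_u(r)\log r\geq\log n\text{ for all }u\}$. Since $\vol_u(r)\leq r|B_u^r|\leq\vol_u(2r)$, we have $R_1\leq R_0\leq2R_1$.

\begin{thm}[Maximum load when $m=n$]\label{thm:max}
Let $G$ be any vertex-transitive graph. With probability at least $1-n^{-1}$, the maximum load after $n$ balls is $\Theta(R_1)$, with absolute implied constants. Moreover, for every $\epsilon\in(0,1)$ there is $C=C(\epsilon)$ such that, with probability $1-o(1)$, it lies between $(1-\epsilon)R_0-C$ and $(1+\epsilon)R_0+C$.
\end{thm}

For example, the maximum load on the cycle is $(1+o(1))\sqrt{2\log n/\log\log n}$. Theorem~\ref{thm:max2} extends the result to all almost regular graphs and all $m\geq n$. Some condition on the degrees is necessary.

\begin{thm}[Irregular graphs]\label{thm:tree}
For infinitely many $n$ there is a tree with $R_1=2$ on which the maximum load after $n$ balls is $\Omega\big(\frac{\log n}{\log\log n}\big)$ with probability $1-o(1)$. It has a spanning subgraph on which the maximum load after $n$ balls is at most $4$ with probability $1-o(1)$.
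\end{thm}

\subsubsection*{The heavily loaded case}

The \emph{conductance} of a $\Delta$-regular graph is $\phi=\min_{0<|A|\leq n/2}e(A,V\setminus A)/(\Delta|A|)$, where $e(\cdot,\cdot)$ counts edges. Expanders are the graphs with $\phi=\Omega(1)$.

\begin{thm}[Arbitrarily many balls]\label{thm:heavy}
Let $G$ be a connected vertex-transitive graph.
\begin{enumerate}
\item[(i)] Suppose that $|B_u^r|\geq(\phi^{-1}\log n)^{16}$. Then for every $m$, with probability at least $1-n^{-4}$, all loads after $m$ balls are within $r+4$ of $m/n$.
\item[(ii)] If $G$ is an expander of bounded degree, then for every $m\geq n$ the maximum load is $m/n+\Theta(\log\log n)$ with probability $1-o(1)$.
\end{enumerate}
\end{thm}

Thus local search on these sparse graphs matches the $2$-choice process for all $m$. Part~(i) also gives a gap of $\Oh(1)$ on the hypercube. The bound on the gap in~\cite{BSSS16} that is uniform in $m$ is the diameter, which is $\Theta(\log n)$ in both cases. The cycle, for which $R_2=\Theta(\sqrt{\log n})$, behaves differently.

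\begin{thm}[The cycle]\label{thm:cycle}
On the cycle, the maximum load after $m=n^2$ balls is at least $m/n+n^{1/13}$ with probability $1-o(1)$.
\end{thm}

\subsubsection*{Cover time}

\begin{thm}[Cover time]\label{thm:cover}
Let $G$ be any vertex-transitive graph. With probability at least $1-n^{-1}$, the cover time is $\Theta(R_2n)$, with absolute implied constants.
\end{thm}

The general version is Theorem~\ref{thm:cover2}, and the blanket time is treated in Section~\ref{sec:remarks}. In particular, the cover time of every $d$-regular graph is $\Oh\big(n(1+\frac{\log n}{d})\big)$. This removes a factor $\log d$ from~\cite[Theorem~5.3]{BSSS16}, which rests on work of Adler et al.~\cite{AHKV03}. Dimitrov and Plaxton~\cite{DP05} obtained the same bound for a different covering process, in which the vertices have random ranks fixed in advance.

\section{Background and notation}\label{sec:prelim}

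We write $d(u,v)$ for the distance in $G$ and $N_u$ for the set of neighbors of $u$. Logarithms are natural, $y_+=\max\{y,0\}$, and the constant $C$ may change from line to line. We often use that $|B_u^r|\leq(\Delta+1)^r$.

A \emph{configuration} is a function $x\colon V\to\{0,1,2,\dots\}$ that changes by at most $1$ along each edge. Its \emph{range} is $\max x-\min x$, and $x(S)=\sum_{v\in S}x(v)$. Let $e_z$ be the indicator of the vertex $z$. Then $x+e_z$ is a configuration exactly when $z$ is a local minimum of $x$. Hence the load vector is always a configuration, and each step of a ball leads to a vertex whose load is smaller by exactly $1$. The dynamics commutes with adding a constant to all loads.

The \emph{mark} of a ball consists of its birthplace and, for each vertex $v$, an ordering of $N_v$ that is used to break ties at $v$. Let $\nu$ be the uniform measure on marks with total mass $n$, so that the marks born at any one vertex have mass $1$. Norms and inner products of functions of marks refer to $\nu$. Let $z(x,\omega)$ be the vertex where a ball with mark $\omega$ lands in configuration $x$, and put
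\[
F(x,z)=\{\omega\colon z(x,\omega)=z\},\qquad \rho_z(x)=\nu(F(x,z)),\qquad\rho_S(x)=\sum_{z\in S}\rho_z(x).
\]
If $z$ is a local minimum, then $F(x,z)$ contains all marks born at $z$, and so $\rho_z(x)\geq1$.

Let $X^{(m)}$ be the configuration after $m$ balls, $X^{(m)}_{\max}$ its maximum, and $T_\cov$ the cover time. In the \emph{Poissonized} process $(Y_t)_{t\geq0}$, marks arrive with intensity $\nu$. Thus balls are born at each vertex at rate $1$ and land on $z$ at rate $\rho_z(Y_t)$. Processes start from the empty configuration, unless another start is indicated as in $\E_x$.

\begin{lem}[Poissonization]\label{lem:poisson}
If $\mathcal A$ is an increasing or a decreasing set of configurations, then $\Pro{X^{(m)}\in\mathcal A}\leq2\Pro{Y_{m/n}\in\mathcal A}$.
\end{lem}
\begin{proof}
$Y_{m/n}$ has the law of $X^{(N)}$ for an independent $N\sim\Poi(m)$, and $m$ is a median of $N$.
\end{proof}

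Consider a trajectory $x_0,x_1,\dots$ with $x_i=x_{i-1}+e_{z_i}$, and let $F_i=F(x_{i-1},z_i)$. Let $P_i$ be the operator that replaces a function on $F_i$ by its average over $F_i$ and leaves it unchanged elsewhere. It is an orthogonal projection and a contraction in every $L^p$.

It is known that one additional ball leads to exactly one additional ball at all later times~\cite{BSSS13}. The description of that ball by projections, given next, adapts a construction of Okechukwu~\cite[Proposition~3.1]{O26} for allocation on edges.

\begin{lem}[Tagged ball]\label{lem:tag}
Let $\tau_0$ be a random mark with density $f_0$. Start one process from $x_0$ and another from $x_0+e_{z(x_0,\tau_0)}$, and give them the same marks $\omega_1,\omega_2,\dots$, independent of $\tau_0$. Let $(x_i)$ be the trajectory of the first. Then after $i$ balls the second is in the configuration $x_i+e_{z(x_i,\tau_i)}$, where, conditionally on the trajectory of the first, the mark $\tau_i$ has density $f_i=P_i\cdots P_1f_0$.
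\end{lem}
\begin{proof}
If $z$ is a local minimum of $x$ and $z(x,\omega)\neq z$, then the path of $\omega$ avoids $z$. Raising $z$ only removes an option that the ball did not take, so $z(x+e_z,\omega)=z(x,\omega)$.

If $\tau_{i-1}\notin F_i$, this observation shows that $\omega_i$ lands on $z_i$ in both processes and that $z(x_i,\tau_{i-1})=z(x_{i-1},\tau_{i-1})$. We then set $\tau_i=\tau_{i-1}$. If $\tau_{i-1}\in F_i$, the second process is in the configuration $x_i$ when $\omega_i$ arrives, and we set $\tau_i=\omega_i$. Given the trajectory, the $\omega_i$ are independent and uniform on the sets $F_i$. Hence $f_i=P_if_{i-1}$.
\end{proof}

\begin{lem}[Monotonicity]\label{lem:mono}
If $x\leq y$ are configurations, then $y$ can be reached from $x$ by adding balls at local minima, one at a time. Processes started from $x$ and $y$ with the same marks remain ordered. In particular, deleting balls increases no load.
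\end{lem}
\begin{proof}
Among the vertices with $x(z)<y(z)$ take one that minimizes $x(z)$. A neighbor $w$ with $x(w)<x(z)$ would have $y(w)\geq y(z)-1>x(w)$, contrary to this choice. So $z$ is a local minimum, and we can add a ball there and repeat. The other claims follow from Lemma~\ref{lem:tag}.
\end{proof}

The last lemma of this section is the Poissonized form of the first inequality in~\cite[Lemma~3.4]{BSSS16}, which holds for all graphs.

\begin{lem}[\cite{BSSS16}]\label{lem:pyramid}
For every vertex $u$ and integer $\ell\geq1$,
\[
\Pro{Y_t(u)\geq\ell}\geq\prod_{w\in B_u^{\ell-1}}\Pro{\Poi(t)\geq\ell-d(u,w)}.
\]
\end{lem}

\section{Key technical argument}\label{sec:key}

We show that exponential moments at one time are controlled by \emph{expectations} at another time. On a vertex-transitive graph the expected loads are known exactly, so nothing is lost in the degree. The proof is an exponential supermartingale argument, related in spirit to the modified logarithmic Sobolev inequality of Wu~\cite{Wu00} and to hypercontractivity on Poisson space~\cite{NPY19}.

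For a local minimum $z$ of $x$, let $\nabla_zg(x)=g(x+e_z)-g(x)$. Call $g$ \emph{admissible} if $0\leq\nabla_zg(x)\leq1$ always holds. In that case $g_\sigma(x)=\E_x\,g(Y_\sigma)$ is admissible too, by Lemma~\ref{lem:tag}. Let $\psi(\lambda)=(e^\lambda-1)/\lambda$, with $\psi(0)=1$, and note that $\frac12<\psi(\lambda)<2$ for $|\lambda|\leq1$.

\begin{lem}[Time change]\label{lem:key}
Let $g$ be admissible and $\lambda\in\mathbb R$.
\begin{enumerate}
\item[(i)] For all $x$ and $t$ we have $\E_x\,e^{\lambda g(Y_t)}\leq\exp\big(\lambda g_{\psi(\lambda)t}(x)\big)$.
\item[(ii)] Let $\cG$ be a set of configurations, and let $\eta\colon[0,t']\to(0,1]$ be a continuous function with $\nabla_zg_\sigma\leq\eta(\sigma)$ on $\cG$. If $t=\int_0^{t'}d\sigma/\psi(\lambda\eta(\sigma))$, then
\[
\E_x\big[e^{\lambda g(Y_t)}\,\mathbf 1(Y_s\in\cG\text{ for all }s\leq t)\big]\leq\exp\big(\lambda g_{t'}(x)\big).
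\]
\end{enumerate}
\end{lem}
\begin{proof}
Part~(i) is the case of~(ii) in which $\eta\equiv1$ and $\cG$ contains all configurations. For~(ii), define $\sigma(s)$ by $s=\int_{\sigma(s)}^{t'}d\sigma/\psi(\lambda\eta(\sigma))$. Then $\sigma(0)=t'$, $\sigma(t)=0$ and $\sigma'=-\psi(\lambda\eta(\sigma))$. By the backward equation $\partial_\sigma g_\sigma=\sum_z\rho_z\nabla_zg_\sigma$, the drift of $M_s=\exp(\lambda g_{\sigma(s)}(Y_s))$ is
\[
M_s\sum_z\rho_z\Big(e^{\lambda\nabla_zg_\sigma}-1-\lambda\psi(\lambda\eta(\sigma))\nabla_zg_\sigma\Big).
\]
By convexity, $e^{\lambda y}-1\leq\lambda\psi(\lambda\eta)y$ for $y\in[0,\eta]$. So the drift is nonpositive on $\cG$, and $M$, stopped when $Y$ leaves $\cG$, is a nonnegative supermartingale.
\end{proof}

\begin{cor}\label{cor:trans}
If $G$ is vertex transitive, then $\E\,e^{\lambda Y_t(S)}\leq\exp\big((e^\lambda-1)t|S|\big)$ for all $S\subseteq V$ and $\lambda\in\mathbb R$. Consequently, for all $r\geq0$ and $y>0$,
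\[
\Pro{|Y_t(v)-t|\geq r+y}\leq2\exp\Big(-\frac{|B_v^r|\,y^2}{2(t+y)}\Big).
\]
\end{cor}
\begin{proof}
By symmetry, $\E\,Y_s(S)=s|S|$ for all $s$. Apply Lemma~\ref{lem:key}(i) to $g(x)=x(S)$. If $|Y_t(v)-t|\geq r+y$, then $|Y_t(S)-t|S||\geq y|S|$ for $S=B_v^r$, and Lemma~\ref{lem:bernstein} applies.
\end{proof}

Without symmetry we have to estimate the expected loads. This is where random tie breaking is essential; compare~\cite[Theorem~1.5]{BSSS13}.

\begin{pro}\label{pro:mean}
There is $C=C(\beta)\geq1$ such that, for every $\beta$-almost regular graph, every vertex $v$ and every $t\geq0$,
\begin{enumerate}
\item[(i)] $\Pro{Y_t(v)\geq k}\leq(2\Delta+2)^{-k}$ for all integers $k\geq C(t+1)$;
\item[(ii)] $t/C-C\leq\E\,Y_t(v)\leq C(t+1)$.
\end{enumerate}
\end{pro}
\begin{proof}
The upper bound in~(ii) follows from~(i) by increasing $C$.

\emph{Small degrees.} Suppose that $\Delta$ is at most a constant $\Delta_0(\beta)$. We use the weights of~\cite{BSSS16}. Let $b=4(\Delta+1)$ and $Z_\pm(x)=\sum_wb^{\pm x(w)-d(v,w)}$, so that $Z_\pm(0)\leq2$. A ball born at $u$ lands on a vertex $z$ with $x(z)\leq x(u)-d(u,z)$. Hence the drift of $Z_+$ is at most $(b-1)Z_+$, and that of $Z_-$ is at most $-(1-1/b)Z_-$. This gives $\E\,b^{Y_t(v)}\leq2e^{bt}$ and $\E\,b^{-Y_t(v)}\leq2e^{-t/2}$. Now apply the inequalities of Markov and Jensen.

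From now on $\Delta$ is large in terms of $\beta$. In particular $\Delta\leq2\beta\delta$.

\emph{Large degrees, upper bound.} Call a random configuration $Y$ \emph{$\alpha$-light} if $\E\,e^{Y(S)}\leq e^{\alpha|S|}$ for all $S\subseteq V$. Let $a=1/(32\beta)$ and $s_0=a/(28\beta)$. We claim that
\begin{equation}\label{eq:light}
\text{if $Y_0$ is $a$-light, then $Y_s$ is $2a$-light for all $s\leq s_0$.}
\end{equation}
To bound $\rho_S(x)$, divide the birthplaces $u$ from which a ball can land in $S$ into three classes.
\begin{enumerate}
\item $u\in S$, or $u$ has at least $\delta/4$ neighbors in $S$. There are at most $(1+8\beta)|S|$ such vertices.
\item $x(u)=1$ and $u$ has at least $\delta/2$ empty neighbors. The ball lands on a uniformly random empty neighbor, so these vertices contribute at most $\sum_u2|N_u\cap S|/\delta\leq4\beta|S|$.
\item The remaining $u$. Here $k=d(u,S)\geq1$ and $x(u)\geq k$. If $k=1$, then $u$ has at least $\delta/4$ nonempty neighbors outside $S$. If $k\geq2$, all its neighbors lie outside $S$ and have load at least $k-1$. In both cases $x(N_u\setminus S)\geq\delta k/4$.
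\end{enumerate}
Therefore
\[
e^{x(S)}\rho_S(x)\leq13\beta|S|\,e^{x(S)}+\sum_{k\geq1}\ \sum_{u\colon d(u,S)=k}e^{-\delta k/4}\,e^{x(S\cup N_u)}.
\]
Let $y_S(s)=e^{-(a+28\beta s)|S|}\,\E\,e^{Y_s(S)}$ and $M(s)=\max_Sy_S(s)$. We have $\frac{d}{ds}\E\,e^{Y_s(S)}=(e-1)\E[e^{Y_s(S)}\rho_S(Y_s)]$ and $2a\Delta\leq\delta/8$. So for $s\leq s_0$,
\[
y_S'\leq|S|\Big(-2\beta y_S+2M\sum_{k\geq1}\Delta^ke^{-\delta k/4+2a\Delta}\Big)\leq|S|(M-2y_S).
\]
Thus every $y_S$ that attains the maximum has nonpositive derivative. Hence $M$ is nonincreasing, and $M(0)=1$ gives~\eqref{eq:light}.

Choose an integer $A$ with $e^{2a-A}\leq a$. If $Y$ is $2a$-light, then the configuration $(Y-A)_+$ is $a$-light, because
\[
\E\prod_{w\in S}e^{(Y(w)-A)_+}\leq\E\prod_{w\in S}\big(1+e^{Y(w)-A}\big)\leq\sum_{S'\subseteq S}e^{(2a-A)|S'|}\leq(1+a)^{|S|}.
\]
At every positive multiple of $s_0$, replace the current configuration $Y$ by $A+(Y-A)_+\geq Y$. By Lemma~\ref{lem:mono} and~\eqref{eq:light}, the original $Y_t$ is dominated by $A\lfloor t/s_0\rfloor$ plus a $2a$-light configuration. If $Y_t(v)\geq k$, then $Y_t(N_v)\geq(k-1)|N_v|$. For $k\geq C(t+1)$ this has probability at most
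\[
\exp\big(-|N_v|(k-1-At/s_0-2a)\big)\leq e^{-\delta k/2}\leq(2\Delta+2)^{-k}.
\]

\emph{Large degrees, lower bound.} Let $J=\lfloor\frac12\log_2\Delta\rfloor$, $K=2J+1$ and $p=(J+1)(\Delta+1)^Ke^{-\sqrt\Delta}$. We claim that if all loads in $B_v^K$ are at least $h$, then after time $20\beta$ the load of $v$ exceeds $h$ with probability at least $1-p$. The proof uses halving phases, in the spirit of~\cite{AHKV03}.

Call a vertex \emph{low} if its load is at most $h$. Let $d_j=2^{-j}\Delta$, and let $\mathcal H_j$ be the property that every vertex of $B_v^{2(J-j)+1}$ has at most $d_j$ low neighbors. Then $\mathcal H_0$ holds, and each $\mathcal H_j$ persists once it holds. Assume $\mathcal H_j$, and let $w\in B_v^{2(J-j)}$ be low. It is a local minimum. At least $\delta-d_j$ of its neighbors have load $h+1$, and a ball born at one of them moves to $w$ with probability at least $1/d_j$. Hence
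\[
\rho_w\geq1+(\delta-d_j)/d_j\geq2^j/(2\beta).
\]
Let $j<J$ and wait for time $8\beta2^{-j}$. The number of low neighbors of any vertex in $B_v^{2(J-j)-1}$ is then dominated by a binomial variable with parameters $\lfloor d_j\rfloor$ and $e^{-4}$. It exceeds $d_j/2$ with probability at most $2^{d_j}e^{-2d_j}\leq e^{-\sqrt\Delta}$. Barring these failures, $\mathcal H_J$ holds by time $16\beta$. From then on $\rho_v\geq\sqrt\Delta/(4\beta)$ while $v$ is low, and a further time $4\beta$ proves the claim.

Now divide time into rounds of length $20\beta$. Call $(w,i)$ \emph{bad} if the load of $w$ after round $i$ is at most the minimum load in $B_w^K$ before that round. Given the earlier rounds, this has probability at most $p$. Let $v_N=v$, and for $i=N,\dots,1$ let $v_{i-1}$ be a vertex of minimum load in $B_{v_i}^K$ before round $i$. The load of $v$ after $N$ rounds is at least the number of $i$ for which $(v_i,i)$ is not bad. By a union bound over sequences of vertices and sets of rounds, it is below $N/2$ with probability at most $(2(\Delta+1)^K\sqrt p)^N\leq\frac12$. So $\E\,Y_{20\beta N}(v)\geq N/4$ for all $N\geq1$.
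\end{proof}

\section{Maximum load}\label{sec:max}

For $t\geq1$ let
\[
R(t)=\min\Big\{r\in\mathbb N\colon r\geq3t\text{ and }\sum_{u\in V}(t/r)^{\vol_u(r)}\leq1\Big\}.
\]
If $G$ is vertex transitive, then $R(1)=R_0$.

\begin{thm}[General version of Theorem~\ref{thm:max}]\label{thm:max2}
Let $G$ be $\beta$-almost regular, $t=m/n\geq1$ and $\epsilon\in(0,1)$. There is $C=C(\beta,\epsilon)$ such that, with probability $1-o(1)$,
\[
(1-\epsilon)R(t)-Ct\leq X^{(m)}_{\max}\leq(1+\epsilon)R(t)+Ct.
\]
In particular $X^{(m)}_{\max}=\Theta(R(t))$. If $G$ is vertex transitive, the last statement holds with probability at least $1-n^{-1}$.
\end{thm}
\begin{proof}
Write $R=R(t)$ and $q(r)=\max_u(t/r)^{\vol_u(r)}$. For $r\geq3t$ we have $q(r)\leq3^{-\max\{r,\delta\}}$. The definition of $R$ gives $n\leq R^{R(\Delta+1)^R}$, so $\max\{R,\delta\}\to\infty$. Thus $q(R)=o(1)$, and $q(R-1)=o(1)$ if $R-1\geq3t$. Note also that $\vol_u(r)=\sum_w(r-d(u,w))_+$ and that $\vol_u(r)/r$ is nondecreasing.

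We begin with the lower bound, for which we may assume $R\geq Ct$. Let $r=R-1$, $y=r/t$, $\ell=\lfloor(1-\epsilon)r\rfloor$ and $s=\psi(-1)t$. Splitting $[0,s]$ into $r$ equal intervals shows that $\Pro{\Poi(s)\geq k}\geq(1-e^{-s/r})^k\geq(2y)^{-k}$ for $k\leq r$. Since $y$ is large, Lemma~\ref{lem:pyramid} gives
\[
\Pro{Y_s(u)\geq\ell}\geq(2y)^{-(1-\epsilon)\vol_u(r)}\geq y^{-(1-\epsilon/2)\vol_u(r)}.
\]
The function $g(x)=|\{u\colon x(u)\geq\ell\}|$ is admissible. By the minimality of $R$ we have $\sum_uy^{-\vol_u(r)}>1$. Hence $\E\,g(Y_s)\geq q(r)^{-\epsilon/2}\to\infty$, and $\E\,g(Y_s)\geq n^{\epsilon/2}$ in the transitive case. Lemma~\ref{lem:poisson} and Lemma~\ref{lem:key} with $\lambda=-1$ now give
\[
\Pro{X^{(m)}_{\max}<\ell}\leq2\,\E\,e^{-g(Y_t)}\leq2\exp\big(-\E\,g(Y_s)\big).
\]

For the upper bound, let $\epsilon>0$ be arbitrary. By Lemma~\ref{lem:key} and Proposition~\ref{pro:mean} there is $C_1=C_1(\beta)$ with $\E\,e^{\lambda Y_t(S)}\leq\exp(C_1e^{\lambda-1}t|S|)$ for all $\lambda\geq0$. Taking $e^{\lambda-1}=a/(C_1t|S|)$, we obtain
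\[
\Pro{Y_t(S)\geq a}\leq(C_1t|S|/a)^a\qquad\text{for }a\geq C_1t|S|.
\]
Let $r\geq3t$ be an integer, and put $y=r/t$, $\ell=(1+\epsilon)r+Ct$ and $S=B_u^{r-1}$. If $u$ has load at least $\ell$, then $S$ has total load at least $a=\sum_{w\in S}(\ell-d(u,w))$. Here $a\geq(1+\epsilon)\vol_u(r)$ and $a\geq(\epsilon y+C)t|S|$. Choose $C$ so that $((\epsilon y+C)/C_1)^{1+\epsilon}\geq y^{1+\epsilon/2}$ for all $y\geq3$. Then
\begin{equation}\label{eq:upper}
\Pro{X^{(m)}(u)\geq(1+\epsilon)r+Ct}\leq2(t/r)^{(1+\epsilon/2)\vol_u(r)}.
\end{equation}
For $r=R$ the sum over $u$ is at most $2q(R)^{\epsilon/2}=o(1)$. In the transitive case $q(R)\leq1/n$, so $\epsilon=4$ gives the bound $2n^{-2}$. Finally, since $t\leq X^{(m)}_{\max}$ and $t\leq R$, the two estimates imply $X^{(m)}_{\max}=\Theta(R)$.
\end{proof}

Take $\epsilon=4$ in~\eqref{eq:upper}, with $r=2R_1$ if $t=1$, or with $r=\max\{\lceil3t\rceil,2R_2\}$. This shows that the bounds $\Oh(R_1)$ and $\Oh(m/n+R_2)$ of~\cite{BSSS16} hold on all almost regular graphs, with probability at least $1-2n^{-2}$.

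\begin{proof}[{\bf Proof of Theorem~\ref{thm:tree}}]
Let $H$ be large and odd, and let $K=H^8$. The tree has its leaves at level $0$ and its root at level $H$. Each vertex at level $i\geq1$ has $K^{1+(i\bmod3)}$ children at level $i-1$. Then $\log n=\Theta(H\log H)$ and $|B_u^2|\geq K$ for all $u$, so $R_1=2$.

Let $0\leq h\leq(H-1)/3$, and suppose that all vertices at levels $3h-1$ and above have load at least $h$. We raise the levels $3h+1,\dots,H$ to load at least $h+1$, in this order, spending time $s=H^{-2}$ on each. Let $w$ be a vertex of load $h$ on the current level. It is a local minimum.

If $w$ is at level $3h+1$, consider one of its $K^2$ children $u$, which has degree at most $K+1$. With probability $\Omega(s^2/K)$, independently for different children, two balls are born at $u$ and the second ranks $w$ first. After the first ball, $u$ has load at least $h+1$. After the second, so has $w$.

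If $w$ is at level $3h+2$, its $K^3$ children have load $h+1$ and degree $K^2+1$, so $\rho_w\geq K/2$. If $w$ is higher, its children have load $h+1$ and its grandchildren have load at least $h+1$. Then every ball born at a child moves to $w$, so $\rho_w\geq K$.

In each case $w$ fails to rise with probability $e^{-\Omega(H^4)}$. The total time over all $h$ is at most $H^2s=1$. By a union bound and Lemma~\ref{lem:poisson}, the root has load at least $H/3=\Omega(\log n/\log\log n)$ after $n$ balls, with probability $1-o(1)$.

Now keep only the edges between levels $2i$ and $2i+1$, for all $i$. What remains is a spanning forest of stars, each with at least $K$ vertices. By the Chernoff bound, with probability $1-o(1)$ every star has average load at most $2$, and hence maximum load at most $4$.
\end{proof}

\section{The heavily loaded case}\label{sec:heavy}

The bound of Corollary~\ref{cor:trans} deteriorates with $t$, because it allows an old ball to have as much influence on $Y_t(S)$ as a recent one. We show that the tagged ball of Lemma~\ref{lem:tag} spreads out along \emph{every} trajectory, and that its density decays like the power $-3/2$ of its age. This decay is integrable, so the time change in Lemma~\ref{lem:key}(ii) becomes a bounded additive shift.

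In this section $G$ is connected and vertex transitive, and the constants $C,c>0$ are absolute. We have $|B_u^r|\geq\min\{(1+\phi)^r,n/2\}$, so the diameter is $D=\Oh(\phi^{-1}\log n)$.

\subsection{Dispersal of the tagged ball}

\begin{lem}[Nash inequality]\label{lem:nash}
Let $K\geq1$ be an integer and $L=3Kn$. Let $x_0,\dots,x_L$ be a trajectory in which $x_0$ and $x_L$ have range at most $K$. If $\int f_0\,d\nu=0$ and $f_i=P_if_{i-1}$, then
\[
\|f_L\|_2^{10/3}\leq CK\phi^{-2}\,\|f_L\|_1^{4/3}\big(\|f_0\|_2^2-\|f_L\|_2^2\big).
\]
The same holds if $P_1,\dots,P_L$ are applied in any other order.
\end{lem}
\begin{proof}
We use only the following two facts, which do not refer to the order.
\begin{enumerate}
\item[(a)] Every vertex equals $z_i$ for at least one and at most $5K$ indices $i$, and $F_i$ contains all marks born at $z_i$.
\item[(b)] The ends of every edge can be named $u,w$ so that, for some $i$ with $z_i=w$, the set $F_i$ contains all marks born at $u$ whose ordering of $N_u$ begins with $w$. These marks have mass $1/\Delta$.
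\end{enumerate}
For~(a), note that each load increases by between $3K-2K$ and $3K+2K$. For~(b), note that of two consecutive balls landing on the ends of an edge, one arrives when the two loads differ. Let $w$ be the lower end at that moment.

\emph{Step 1: isoperimetry.} Split the indices into two classes, and let $U$ and $U'$ be the unions of the sets $F_i$ over the two classes. We claim that
\begin{equation}\label{eq:iso}
\nu(U\cap U')\geq\tfrac{\phi}{2}\min\{\nu(U),\nu(U')\}.
\end{equation}
Let $V_1$ be the set of vertices that occur as $z_i$ only in the first class, $V_2$ the set of those that occur only in the second, and $V_0$ the rest. By~(a) and~(b),
\[
\nu(U\cap U')\geq|V_0|+e(V_1,V_2)/\Delta\geq\phi\min\{|V_1|,|V_2|\}.
\]
Marks in $U\setminus U'$ are born in $V_1$, and marks in $U'\setminus U$ are born in $V_2$. Since $\phi\leq1$, this gives~\eqref{eq:iso}.

\emph{Step 2: a weak Sobolev inequality.} Let $\cE=\|f_0\|_2^2-\|f_L\|_2^2=\sum_i\|f_i-f_{i-1}\|_2^2$. In this step we subtract a median of $f_L$ from all the $f_i$, which does not change $\cE$. Let $a_i$ be the value of $f_i$ on $F_i$, and put
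\[
U_\theta=\bigcup_{i\colon a_i\geq\theta}F_i,\qquad U'_\theta=\bigcup_{i\colon a_i<\theta}F_i,\qquad\mu(\theta)=\nu(U_\theta).
\]
Every mark lies in some $F_i$. Hence $\{f_L\geq\theta\}\subseteq U_\theta$, and $\nu(U'_\theta)\geq n/2$ for $\theta>0$. We show that
\begin{equation}\label{eq:sobolev}
\theta^6\mu(\theta)\leq(CK\phi^{-2}\cE)^3\qquad\text{for all }\theta>0.
\end{equation}
We may assume that some $a_i$ is positive and, after scaling, that the left side is largest at $\theta=3$. Let $W=\mu(3)$ and $\epsilon=\cE/W$. Then $W\geq1$ and $\mu(1)\leq3^6W$. Since $\cE^3=W(W\epsilon^{3/2})^2$, it suffices to prove
\begin{equation}\label{eq:goal}
W\epsilon^{3/2}\geq c\phi^3/K.
\end{equation}
This is clear if $\epsilon\geq(\phi/32)^2$, so assume the opposite.

Say that $\omega$ \emph{crosses} $\theta$ at step $i$ if exactly one of $f_{i-1}(\omega)$ and $f_i(\omega)$ is at least $\theta$. Every mark in $U_\theta\cap U'_\theta$ crosses $\theta$ at some step. For $\theta\in[2,3]$ these marks have mass at least $\phi W/4$, by~\eqref{eq:iso}. In particular $\epsilon>0$. Put $\zeta=32\epsilon/\phi$ and $\gamma=\sqrt\epsilon$, so that $\zeta\leq\gamma\leq\frac12$. Define
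\begin{gather*}
J(\theta)=\sum_i\int|f_i-f_{i-1}|\,\mathbf 1(\omega\text{ crosses $\theta$ at step }i)\,d\nu,\\
N(\theta)=|\{i\colon|a_i-\theta|\leq\zeta\}|,\qquad M(\theta)=\max_i\nu\{|f_i-\theta|\leq\gamma\}.
\end{gather*}
The marks that cross $\theta$ by a jump larger than $\zeta$ have mass at most $J(\theta)/\zeta$. A mark that crosses by a jump of size at most $\zeta$ lies in a set $F_i$ with $|a_i-\theta|\leq\zeta$, and each such set has mass at most $M(\theta)$. Hence
\begin{equation}\label{eq:cross}
\phi W/4\leq J(\theta)/\zeta+N(\theta)M(\theta)\qquad\text{for }\theta\in[2,3].
\end{equation}

We bound the three functions on average. First, $\int_2^3J\leq\cE=\epsilon W$. Second, by~(a),
\[
\int_2^3N\leq2\zeta\,|\{i\colon a_i\geq1\}|\leq10K\zeta\mu(1)\leq CK\zeta W.
\]
Third, let $\Phi_i(\theta)=\int(f_i-\theta)_+\,d\nu$. By Jensen's inequality this is nonincreasing in $i$. Since $f_0$ and $f_L$ have the same integral, $\int_{\mathbb R}(\Phi_0-\Phi_L)=\cE/2$. For every $i$,
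\begin{align*}
\gamma\,\nu\{|f_i-\theta|\leq\gamma\}&\leq\int(2\gamma-|f_i-\theta|)_+\,d\nu=\Phi_i(\theta-2\gamma)-2\Phi_i(\theta)+\Phi_i(\theta+2\gamma)\\
&\leq\int(2\gamma-|f_L-\theta|)_+\,d\nu+(\Phi_0-\Phi_L)(\theta-2\gamma)+(\Phi_0-\Phi_L)(\theta+2\gamma).
\end{align*}
The last line does not depend on $i$. Integrating it gives $\gamma\int_2^3M\leq4\gamma^2\mu(1)+\cE$, so $\int_2^3M\leq C\gamma W$.

By Markov's inequality there is a $\theta\in[2,3]$ at which each of $J$, $N$ and $M$ is at most four times its integral. For this $\theta$, inequality~\eqref{eq:cross} gives $\phi W/4\leq\phi W/8+CK\epsilon^{3/2}W^2/\phi$. This implies~\eqref{eq:goal}.

\emph{Step 3: interpolation.} Return to the original $f_L$, let $b$ be the median used above, and let $h=f_L-b$. Applying~\eqref{eq:sobolev} to both signs gives $\nu\{|h|\geq\theta\}\leq2A\theta^{-6}$ with $A=(CK\phi^{-2}\cE)^3$. Thus $\|h\|_2^2\leq s\|h\|_1+CAs^{-4}$ for every $s>0$, and optimizing gives $\|h\|_2^2\leq C\|h\|_1^{4/5}A^{1/5}$. Finally, $\|h\|_1\leq\|f_L\|_1$ because $b$ is a median, and $\|h\|_2\geq\|f_L\|_2$ because $f_L$ has mean zero.
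\end{proof}

The next step is the usual iteration of a Nash inequality; see~\cite{DS96}.

\begin{lem}[Dispersal]\label{lem:disperse}
Let $K\geq1$ be an integer, suppose that $x_0,\dots,x_N$ all have range at most $K$, and let $f_0\leq1$ be a probability density. Then, with $Q=CK^2\phi^{-2}$,
\[
\|f_N\|_\infty\leq\frac1n+\Big(\frac{Qn}{N+1}\Big)^{3/2}\qquad\text{and}\qquad\Big\|f_N-\frac1n\Big\|_1\leq2\sqrt n\,\exp\Big(-\frac{N}{Qn^{5/3}}\Big).
\]
\end{lem}
\begin{proof}
Divide the steps into blocks of length $L=3Kn$, and let $Q_1=CK\phi^{-2}\geq1$ be the factor in Lemma~\ref{lem:nash}. Take $f$ with mean zero and $\|f\|_1\leq1$, and let $E_j$ be its squared $L^2$ norm after $j$ blocks. After one block every value is an average over a set of mass at least $1$, so $E_1\leq1$. Moreover $E_{j+1}^{5/3}\leq Q_1(E_j-E_{j+1})$. Considering the cases $E_{j+1}\leq E_j/2$ and $E_{j+1}>E_j/2$ separately, we get $E_{j+1}^{-2/3}\geq E_j^{-2/3}+1/(5Q_1)$ for $j\geq1$. Hence $E_j\leq(5Q_1/j)^{3/2}$.

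Let $\Pi$ be the product of the projections in $j$ consecutive blocks, and let $\Pi_0$ be the projection onto the constants. We have shown that $\|\Pi-\Pi_0\|_{1\to2}\leq2(5Q_1/j)^{3/4}$. The adjoint of $\Pi$ is the reversed product, so the same bound holds for $\|\Pi-\Pi_0\|_{2\to\infty}$. Composing the two bounds gives $\|f_{2jL}-1/n\|_\infty\leq4(5Q_1/j)^{3/2}$. Taking $j=\lfloor N/(2L)\rfloor$ proves the first claim for $N\geq2L$. For smaller $N$ it follows from $f_N\leq1$.

For the second claim take $f=f_0-1/n$, so that $E_0\leq1$. Since $\|\cdot\|_1\leq\sqrt n\,\|\cdot\|_2$, Lemma~\ref{lem:nash} gives $E_{j+1}\leq Q_1n^{2/3}(E_j-E_{j+1})$. Hence $E_j\leq\exp(-j/(2Q_1n^{2/3}))$, and $\|f_N-1/n\|_1\leq\sqrt{nE_j}$ for $j=\lfloor N/L\rfloor$.
\end{proof}

The lemma applies to an additional ball at any local minimum $z$ of $x_0$: take $f_0$ uniform on $F(x_0,z)$, which has mass at least $1$.

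\subsection{Graphs with large conductance}

We first reduce the problem to a bounded time horizon.

\begin{lem}\label{lem:forget}
There is $T\geq1$ with $T=\Oh(D^2\phi^{-2}n^{2/3}\log n)$ such that, for every $m$ and every set $\mathcal A$ of configurations defined in terms of load differences,
\[
\Pro{X^{(m)}\in\mathcal A}\leq\max_{m'\leq Tn}\Pro{X^{(m')}\in\mathcal A}+n^{-5}.
\]
\end{lem}
\begin{proof}
Every configuration has range at most $D$. Use Lemma~\ref{lem:disperse} with $K=D$, and let $N_0=\lceil8Qn^{5/3}\log n\rceil$. If the mark $\tau_N$ in Lemma~\ref{lem:tag} were uniform given the trajectory, it would act as one more ordinary ball. So for $N\geq N_0$, the law after $N$ balls from $x+e_z$ and the law after $N+1$ balls from $x$ are within $2n^{-7.5}$ in total variation.

Let $m>N_0$ and condition on $X^{(m-N_0)}$. Subtracting its minimum leaves a configuration $x$ with $x(V)\leq Dn\leq n^2$. Apply the previous estimate along a chain from $0$ to $x$ as in Lemma~\ref{lem:mono}. This shows that the law after $N_0$ balls from $x$ is within $n^{-5}$ of the law of $X^{(N_0+x(V))}$. Take $T=N_0/n+D$.
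\end{proof}

Fix this $T$. For an integer $K\geq1$, let $\cG_K$ be the set of configurations from which, with probability at least $1-1/n$, the range of $Y$ stays at most $K$ throughout $[0,2T+1]$.

\begin{pro}\label{pro:heavy}
Let $S=B_v^r$ and $\Lambda=C\big(K^3\phi^{-2}|S|^{2/3}+K|S|T/n\big)$. For all $t\leq T$,
\[
\Pro{|Y_t(v)-t|\geq r+4}\leq2e^{-|S|/\Lambda}+\Pro{Y_s\notin\cG_K\text{ for some }s\leq T}.
\]
\end{pro}
\begin{proof}
The function $g(x)=\int_0^1\E_xY_s(S)\,ds$ is admissible. It satisfies
\[
x(S)\leq g(x)\leq\E_xY_1(S)\qquad\text{and}\qquad g_\sigma(0)=(\sigma+\tfrac12)|S|.
\]
Let $x\in\cG_K$ and $\sigma\leq2T$. Then $\nabla_zg_\sigma(x)$ is the integral over $s\in[\sigma,\sigma+1]$ of the probability that the additional ball is in $S$ at time $s$. Let $\xi$ be the first time at which the process started from $x$ has range above $K$. The times $s\geq\xi$ contribute at most $1/n$. Let $N\sim\Poi(n\sigma)$ be the number of balls up to time $\sigma$. For $\sigma\leq s<\xi$, Lemmas~\ref{lem:tag} and~\ref{lem:disperse} bound the probability, given the trajectory, by
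\[
\Big(\frac1n+\Big(\frac{Qn}{N+1}\Big)^{3/2}\Big)\rho_S(Y_s).
\]
Given the history up to time $\sigma$, the expectation of $\int_\sigma^{\sigma+1}\mathbf 1(s<\xi)\rho_S(Y_s)\,ds$ is the expected number of balls that land in $S$ during $(\sigma,\min\{\sigma+1,\xi\}]$. In that period each load increases by at most $2K+1$ more than the average load does. So this expectation is at most $(2K+2)|S|$. Since $\E(N+1)^{-2}\leq2(n\sigma)^{-2}$, Jensen's inequality gives
\[
\nabla_zg_\sigma(x)\leq\eta(\sigma):=\min\Big\{1,\ CK|S|\Big(\frac1n+\Big(\frac Q\sigma\Big)^{3/2}\Big)\Big\}.
\]
With a suitable constant in $\Lambda$, we have $\int_0^{2T}\eta\leq\Lambda$ and $\Lambda\geq1$.

Let $\lambda=1/\Lambda$. For $|y|\leq1$ we have $1/\psi(y)\geq\frac12$ and $|1/\psi(y)-1|\leq|y|$. So when Lemma~\ref{lem:key}(ii) is applied with $\pm\lambda$ at a time $t\leq T$, the corresponding $t'$ satisfies $t'\leq2T$ and $|t'-t|\leq\lambda\int_0^{2T}\eta\leq1$. Let $I_t$ be the indicator that $Y$ stays in $\cG_K$ up to time $t$. Then
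\[
\E\big[e^{\lambda Y_t(S)}I_t\big]\leq\E\big[e^{\lambda g(Y_t)}I_t\big]\leq e^{\lambda(t+3/2)|S|}.
\]
For the lower tail we may assume $t\geq2$. Since $2\psi(-\lambda)\geq1$, Lemma~\ref{lem:key}(i) gives $\E_xe^{-\lambda Y_2(S)}\leq e^{-\lambda g(x)}$ for all $x$. Hence
\[
\E\big[e^{-\lambda Y_t(S)}I_t\big]\leq\E\big[e^{-\lambda g(Y_{t-2})}I_{t-2}\big]\leq e^{-\lambda(t-5/2)|S|}.
\]
If $|Y_t(v)-t|\geq r+4$, then $|Y_t(S)-t|S||\geq4|S|$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:heavy}}]
(i) Take $K=D$, so that $\cG_K$ contains all configurations. Since $|S|\leq n$,
\[
\Lambda\leq CD^3\phi^{-2}|S|^{2/3}\log n\leq C\phi^{-5}|S|^{2/3}\log^4n.
\]
The hypothesis on $r$ therefore gives $|S|/\Lambda\geq c\log^{4/3}n$. Apply Lemma~\ref{lem:poisson} to each tail in Proposition~\ref{pro:heavy} and sum over $v$. For $m\leq Tn$ the claim then fails with probability $n^{-\omega(1)}$. Lemma~\ref{lem:forget} extends it to all $m$.

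(ii) The implied constants may now depend on $\Delta$ and $\phi$. Part~(i) applies with $r=\Oh(\log\log n)$ and gives the upper bound.

For the lower bound we use Proposition~\ref{pro:heavy} again, now with $K=2r+8$. By~(i) and a union bound over the first $n^2$ balls, the range of $Y$ exceeds $K$ by time $3T+1$ with probability at most $2n^{-2}$. By the strong Markov property, $Y$ leaves $\cG_K$ by time $T$ with probability at most $2/n$. Let $k=\Theta(\log\log n)$ be the largest integer with $(\Delta+1)^{3k}\leq\log^{1/3}n$. For $S=B_w^k$ we have $(1+\phi)^k\leq|S|\leq\log n$ and $\Lambda=\Oh(K^3|S|^{2/3})$. With Lemmas~\ref{lem:poisson} and~\ref{lem:forget} we obtain, for all $w$ and all $m'$,
\[
\Pro{|X^{(m')}(w)-m'/n|\geq k+4}\leq\exp\big(-(\log n)^{\Omega(1)}\big).
\]
Take $m'=m-n$ and $h=\lfloor m'/n\rfloor-k-4$. By Markov's inequality, with probability $1-o(1)$ there are at least $n/2$ vertices $v$ such that $X^{(m')}\geq h$ on all of $B_v^{3k}$. Since $\Pro{\Poi(1)\geq\sqrt{\log n}}\geq n^{-1/2}$, Poissonization shows that with probability $1-o(1)$ one of these vertices $v$ is the birthplace of at least $\sqrt{\log n}$ of the last $n$ balls.

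Suppose that $X^{(m)}(v)<h+3k$. Then each of these balls makes fewer than $3k$ steps and lands on a vertex of $B_v^{3k}$ with load in $[h,h+3k)$. This can happen at most $3k|B_v^{3k}|<\sqrt{\log n}$ times, a contradiction. Hence $X^{(m)}_{\max}\geq h+3k\geq m/n+2k-6$.
\end{proof}

\subsection{The cycle}

On the cycle the tagged ball moves slowly, so fluctuations in the number of births persist. This strategy, and the use of a product of projections to bound the displacement, come from~\cite[Sections~4 and~5]{O26}. Two further issues arise here: the sets $F_i$ are not of bounded size, and we need an upward deviation.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cycle}}]
Let $t=n$, $K=4\lceil n^{1/3}\log n\rceil$ and $\ell=\lceil n^{0.84}\rceil$. By Corollary~\ref{cor:trans} with $r=y=K/4$, for each $s\leq t$ the range of $Y_s$ is at most $K$ with probability $1-n^{-\omega(1)}$. Let $\kappa(s)$ be the expected number of steps of a ball born at time $s$. A ball born at $u$ that makes $j$ steps lands on a vertex of load $Y_s(u)-j$. Therefore
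\[
\frac{d}{ds}\,\E\sum_v(Y_s(v)-s)^2=n(1-2\kappa(s)),\qquad\text{and so}\qquad\int_0^t\kappa(s)\,ds\leq\frac t2.
\]

Fix a vertex $v_0$ and let $h(v)=(1-d(v_0,v)/\ell)_+$. We also regard $h$ as a function of marks, through the birthplace. Then $\|h\|_1=\ell$ and $2\ell/3\leq\|h\|_2^2\leq\ell$. Let $\omega_1,\omega_2,\dots$ be the marks that arrive by time $t$, and put
\[
\Phi=\sum_vh(v)(Y_t(v)-t),\qquad Z=\sum_ih(\omega_i)-t\ell,\qquad\tilde h(\omega)=h(z(Y_t,\omega)).
\]
Let $\Pi_{s,t}$ be the product of the projections $P_i$ for the balls born in $(s,t]$. Lemmas~\ref{lem:mecke} and~\ref{lem:tag} give
\begin{equation}\label{eq:mecke}
\E[\Phi Z]=\int_0^t\E\langle\Pi_{s,t}h,\tilde h\rangle\,ds.
\end{equation}
For any $f$, the decomposition $h-P_if=(h-P_ih)+P_i(h-f)$ is orthogonal. By induction,
\[
\|h-\Pi_{s,t}h\|_2^2\leq\sum_i\|h-P_ih\|_2^2\leq\sum_i\int_{F_i}(h-h(z_i))^2\,d\nu.
\]
The expectation of the right side is $\int_0^t\E\sum_z\rho_z(Y_s)\int_{F(Y_s,z)}(h-h(z))^2\,d\nu\,ds$. Suppose that the range is at most $K$. Then $\rho_z\leq2K+1$. For a mark that makes $j$ steps we have $(h-h(z))^2\leq Kj/\ell^2$, and this term vanishes unless the mark is born within distance $2\ell$ of $v_0$. By rotational symmetry,
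\[
\E\|h-\Pi_{s,t}h\|_2^2\leq\frac{CK^2}{\ell}\int_0^t\kappa+o(1)=\Oh(K^2t/\ell)=o(\ell).
\]
Similarly, $\E\|h-\tilde h\|_2^2\leq CK^2/\ell+o(1)=o(\ell)$. By Cauchy--Schwarz, \eqref{eq:mecke} now gives $\E[\Phi Z]\geq t\ell/2$.

By Lemma~\ref{lem:bernstein}, $|Z|\leq\sqrt{t\ell}\log n$ with probability $1-n^{-\omega(1)}$. The fourth moments of $\Phi$ and $Z$ are polynomial in $n$. Hence $\E|\Phi|\geq\sqrt{t\ell}/(3\log n)$. On the other hand, $Y_t(v)-t$ has mean zero, so $\E|\Phi|\leq2\ell\,\E(Y_t(v_0)-t)_+$. Thus the admissible function $g(x)=\sum_v(x(v)-t)_+$ satisfies
\[
\E\,g(Y_t)\geq\frac{n\sqrt{t/\ell}}{6\log n}\geq n^{1.079}.
\]
With $m=n^2$ we have $|\E\,g(X^{(m)})-\E\,g(Y_t)|\leq\E|\Poi(m)-m|\leq n$. By Lemma~\ref{lem:tag}, changing one mark changes $g(X^{(m)})$ by at most $1$. So Lemma~\ref{lem:mcd} gives $g(X^{(m)})\geq n^{14/13}$ with probability $1-o(1)$, and then $X^{(m)}_{\max}\geq t+n^{1/13}$.
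\end{proof}

\section{Cover time}\label{sec:cover}

Let
\[
\widehat R_2=\min\Big\{r\geq1\colon\sum_{u\in V}e^{-r|B_u^r|}\leq1\Big\}.
\]
Then $\widehat R_2\leq R_2$, with equality if $G$ is vertex transitive.

\begin{thm}[General version of Theorem~\ref{thm:cover}]\label{thm:cover2}
Let $G$ be $\beta$-almost regular. Then $T_\cov=\Theta(\widehat R_2n)$ with probability $1-o(1)$, and with probability at least $1-n^{-1}$ if $G$ is vertex transitive. Moreover, $T_\cov=\Oh(R_2n)$ with probability at least $1-2n^{-2}$. The implied constants depend only on $\beta$.
\end{thm}
\begin{proof}
Let $q(r)=\max_ue^{-r|B_u^r|}$. As in the proof of Theorem~\ref{thm:max2}, $\max\{\widehat R_2,\delta\}\to\infty$. So $q(\widehat R_2)=o(1)$, and $q(\widehat R_2-1)=o(1)$ if $\widehat R_2\geq2$.

For the upper bound let $r\geq1$, $S=B_u^r$ and $t=C'r$, where $C'=C'(\beta)$ is a large integer. Lemma~\ref{lem:key} and Proposition~\ref{pro:mean} give
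\[
\E\,e^{-Y_t(S)}\leq\exp\big(-\E\,Y_{t/2}(S)\big)\leq e^{-4r|S|}.
\]
If $u$ is empty, then $Y_t(S)\leq r|S|$. Hence $\Pro{T_\cov>tn}\leq2\sum_ue^{-3r|B_u^r|}$. This is at most $2q(r)^2$ for $r=\widehat R_2$, and at most $2n^{-2}$ for $r=R_2$.

For the lower bound let $r=\widehat R_2-1$, and let $C$ be the constant of Proposition~\ref{pro:mean}. Since $T_\cov\geq n$, we may assume $r\geq8C$. Let $s=r/(2C)$ and fix $u$. Let $Y'\leq Y$ be the process obtained by deleting all balls born in $B_u^r$. A ball of $Y'$ that lands on $u$ makes at least $r+1$ steps, so it visits a vertex of $B_u^{r+1}$ with load at least $r+1$. By Proposition~\ref{pro:mean}(i),
\[
\Pro{Y'_s(u)>0}\leq(\Delta+1)^{r+1}(2\Delta+2)^{-(r+1)}\leq\tfrac12.
\]
With probability $e^{-s|B_u^r|}$, independently of $Y'$, no ball is deleted by time $s$. So the expected number $\mu$ of empty vertices in $Y_s$ satisfies
\[
\mu\geq\tfrac12\sum_ue^{-r|B_u^r|/2}\geq\tfrac12\,q(r)^{-1/2}\to\infty,
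\]
and $\mu\geq\sqrt n/2$ in the transitive case. Apply Lemma~\ref{lem:key} with $\lambda=1$ to the number $g$ of nonempty vertices. For $m=\lfloor sn/2\rfloor$ we have $\psi(1)m/n\leq s$, and therefore
\[
\Pro{T_\cov\leq m}\leq2\,\E\,e^{g(Y_{m/n})-n}\leq2e^{-\mu}.\qedhere
\]
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection*{Blanket time}

Let $G$ be vertex transitive, $\epsilon\in(0,1)$ and $t=m/n\geq48R_2/\epsilon^2$. Apply Corollary~\ref{cor:trans} with $r=R_2\leq\epsilon t/2$ and $y=\epsilon t/2$. The exponent there is at least $\epsilon^2t|B_v^r|/12\geq4\log n$. By Lemma~\ref{lem:poisson}, all loads after $m$ balls are within a factor $1\pm\epsilon$ of $m/n$ with probability at least $1-4n^{-3}$. The blanket time is at least the cover time. Hence, for every fixed $\epsilon$, it is $\Theta(R_2n)$ with probability $1-o(1)$. This answers Q3.

\subsection*{Open questions}
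\begin{enumerate}
\item Does Theorem~\ref{thm:heavy} hold for regular expanders that are not vertex transitive? Our proof needs the identity $\E\,Y_t(v)=t$.
\item We do not expect the exponent in Theorem~\ref{thm:cycle} to be sharp. Is the gap on the cycle of order $\sqrt n$ for $m\geq n^3$?
\item What is the leading constant of the cover time?
\end{enumerate}

\appendix
\section{Standard technical results}

\begin{lem}[Chernoff bound]\label{lem:bernstein}
Suppose that $\log\E\,e^{\lambda Z}\leq\mu(e^{|\lambda|}-1-|\lambda|)$ for all real $\lambda$. Then $\Pro{|Z|\geq a}\leq2\exp\big(-\frac{a^2}{2(\mu+a)}\big)$ for all $a>0$. The hypothesis holds if $Z$ has variance at most $\mu$ and is the centered sum of a $[0,1]$-valued function over the points of a Poisson process.
\end{lem}

\begin{lem}[{Mecke formula, \cite[Theorem~4.1]{LP17}}]\label{lem:mecke}
Let $\mathcal P$ be a Poisson process with finite intensity measure $\pi$. Let $h$ be bounded, $Z=\sum_{p\in\mathcal P}h(p)-\int h\,d\pi$, and let $\Phi(\mathcal P)$ be square integrable. Then
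\[
\E[\Phi Z]=\int h(p)\,\E\big[\Phi(\mathcal P\cup\{p\})-\Phi(\mathcal P)\big]\,d\pi(p).
\]
\end{lem}

\begin{lem}[{\cite[Lemma~1.2]{McD89}}]\label{lem:mcd}
Let $f$ be a function of $m$ independent random variables that changes by at most $1$ when one of them is changed. Then $\Pro{|f-\E f|\geq a}\leq2e^{-2a^2/m}$ for all $a>0$.
\end{lem}

\end{document}
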